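\documentclass[aps,prd,onecolumn,nofootinbib,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\fp}{\mathrm{f.p.}\!\int_0^1}
\newcommand{\bk}{{\bf k}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Exactly Solvable Mode Couplings for Nonlinear Perturbations of a Black Brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the coupled oscillator model, the nonlinear dynamics of a black hole is
encoded in the coupling coefficients of its quasinormal modes. For anti--de
Sitter black branes these coefficients have so far been evaluated in a
gradient expansion or numerically. We obtain exact results for three shear
modes. We first write the coefficient in terms of radial integrals, for any
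wave numbers, overtones and dimension, without discarding a residual part. For
the four-dimensional brane we then evaluate it in closed form on an infinite
family of exactly resonant triads, all outside the hydrodynamic regime. We
prove that throughout this family the coupling has the same sign as its
Navier-Stokes counterpart and is larger in magnitude, unless both vanish by
symmetry. For the lowest nontrivial triad the ratio is about $5.98$. Finally,
we show that at short wavelengths the resonant couplings obey a second explicit
scaling law, and we determine them up to exponentially small errors.
\end{abstract}

\maketitle

\section{Introduction}

How do the quasinormal modes of a black hole interact when no fluid description
is available? Yang, Zhang, Green and Lehner~\cite{YZGL} proposed to treat the
modes as nonlinearly coupled oscillators. They tested the proposal on an
asymptotically anti--de Sitter (AdS) black brane, by computing the coupling of
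three hydrodynamic shear modes and recovering the Navier-Stokes coefficient
predicted by the gravity/fluid correspondence~\cite{BHMR}. Their calculation
keeps the leading order in wave number and neglects the ``residual part'' of
the metric. The model is meant to apply at shorter wavelengths too, but they
did not compute couplings there.

Much has been learned since. Mode projection has been based on a conserved
bilinear form~\cite{GHSTZ}. Ringdown couplings have been computed numerically
through third order~\cite{KheraYang}, and analytically in the limit of many
dimensions~\cite{LargeD}. For black branes, thermal three-point functions were
studied in~\cite{AVWX,PW}, and two recent works are closest to ours. Ammon,
Chawla and Virrueta~\cite{ACV} derived all cubic graviton vertices in general
dimension and evaluated several channels in a gradient expansion. Pan, Yu and
Ling~\cite{PYL} computed quadratic mode amplitudes for the AdS$_4$ brane
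numerically at finite wave number. These amplitudes diverge when the
frequencies of two parent modes add up to that of a daughter mode. Such
resonant triads are of special interest, because their couplings cannot be
removed by a quadratic redefinition of the amplitudes. To our knowledge, no
resonant coupling of a black brane has been evaluated exactly away from the
long-wavelength limit.

In this work we evaluate infinitely many of them. Let $\kappa$ be the
coefficient with which two shear modes, of wave vectors $\bk_1$ and $\bk_2$,
drive a shear mode of wave vector $\bk=\bk_1+\bk_2$. We measure amplitudes by
the boundary momentum density, and write $G=\kappa/\kappa_{\rm NS}$ for the
ratio to the Navier-Stokes value. The result of~\cite{YZGL} is that $G\to1$ at
long wavelengths. After deriving a formula for $\kappa$ that holds at finite
wavelength in any dimension, we establish the following for the AdS$_4$ brane.

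(i) For every pair of positive integers $m_1\neq m_2$ there is an exactly
resonant triad with $k_1^4=9m_1$, $k_2^4=9m_2$ and $k^4=9(m_1+m_2)$, in units
of the horizon radius. On it, $G$ is an explicit rational function of
$e^{-\pi/(2\sqrt3)}$ with algebraic coefficients, given in
Eq.~\eqref{eq:main}.

(ii) On every one of these triads, $G>1$.

(iii) For resonant triads of purely damped modes at short wavelengths, whether
or not they belong to this family, $\kappa$ is given by Eq.~\eqref{eq:UV} up to
exponentially small terms. As $k\to\infty$ at fixed $k_1/k_2\ne1$,
\begin{equation}\label{eq:Ginf}
G\to G_\infty\equiv\frac{k^{10}\,(k^2+k_1^2+k_2^2)}{2k_1^6k_2^6}\,,\qquad
k^4=k_1^4+k_2^4\,.
\end{equation}

The calculation rests on known facts of linear theory. Four-dimensional black
holes have elementary, algebraically special
perturbations~\cite{CouchNewman,Chandra}. The purely damped shear mode of the
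AdS$_4$ brane was found numerically to approach their frequency at large
$k$~\cite{MZ}, and it meets that frequency at the pole-skipping points
$k^4=9m$~\cite{Grozdanov,GV}. Algebraically special solutions are also known
beyond linear order~\cite{FR,BAR}, but they do not in general satisfy the
reflecting boundary condition that we need. Our starting observation is that
the pole-skipping modes combine into resonant triads, and that for these the
mode projection reduces to a residue at the horizon.

We stress that our results concern the shear channel at second order in
amplitude. The modes in (i)--(iii) are strongly damped, and we make no claim
that they sustain a turbulent cascade.

Section~\ref{sec2} derives the oscillator equation and its coefficient.
Section~\ref{sec3} checks the coefficient against the boundary fluid.
Section~\ref{sec4} treats the AdS$_4$ brane, and Sec.~\ref{sec5} contains our
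conclusions. The elementary mode functions and the estimates behind (ii) and
(iii) are worked out in the appendices. We set the AdS radius and the horizon
radius to one.

\section{General formalism}\label{sec2}

In this section we reduce the shear part of the second-order Einstein equation
to one radial equation. The corresponding vertex is already contained
in~\cite{ACV} and, for AdS$_4$, in~\cite{PYL}. We derive it by a short route
that gives a form simple enough to integrate.

\subsection{The shear sector}

Let the bulk have dimension $d+1\ge4$, and put $n=d-1$ and $f=1-z^d$. In
ingoing coordinates and Regge-Wheeler gauge, a shear perturbation of the brane
is
\begin{equation}\label{eq:metric}
ds^2=\frac{1}{z^2}\left[-f\,dv^2-2\,dv\,dz+(d{\bf x}+\bU\,dv+\bW\,dz)^2\right],
\qquad \nabla\cdot\bU=\nabla\cdot\bW=0\,.
\end{equation}
The boundary is at $z=0$ and the future horizon is at $z=1$.

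We use the Kaluza-Klein form of the Einstein-Hilbert action, in which $\bU$ and
$\bW$ make up a gauge field for the diffeomorphisms of the ${\bf x}$
directions~\cite{Yoon,Hohm}. Consider a metric
$g_{ab}dy^ady^b+\gamma_{ij}(dx^i+\mathcal A^i_ady^a)(dx^j+\mathcal A^j_bdy^b)$,
with $g_{ab}$ and $\gamma_{ij}$ independent of ${\bf x}$. Up to a divergence,
the terms of its scalar curvature that depend on $\mathcal A$ are
\begin{equation}
-\tfrac14\gamma_{ij}F^i_{ab}F^{j\,ab}-K_{aij}K^{aij}+K_aK^a\,.
\end{equation}
Here $F_{ab}=\partial_a\mathcal A_b-\partial_b\mathcal A_a-[\mathcal A_a,\mathcal A_b]$,
the bracket is the Lie bracket of vector fields,
$K_{aij}=\frac12(\partial_a-\pounds_{\mathcal A_a})\gamma_{ij}$, and $K_a$ is
its trace. For the metric~\eqref{eq:metric} this gives the Lagrangian
\begin{equation}\label{eq:L}
L=z^{-n}\left[\tfrac12\langle{\bf F},{\bf F}\rangle-\langle\bU,\nabla^2\bW\rangle
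+\tfrac12f\langle\bW,\nabla^2\bW\rangle\right],\qquad
{\bf F}=\partial_v\bW-\partial_z\bU-[\bU,\bW]\,,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the spatial average of the dot product,
without complex conjugation.

Define $\bPi=z^{-n}{\bf F}$ and regard it as a one-form. For divergence-free
${\bf X}$ we have
$\langle\bPi,[{\bf X},{\bf Y}]\rangle=-\langle\pounds_{\bf X}\bPi,{\bf Y}\rangle$.
Varying $\bU$ and $\bW$ therefore yields
\begin{equation}\label{eq:YM}
\partial_z\bPi-\mathcal P\pounds_{\bW}\bPi=z^{-n}\nabla^2\bW\,,\qquad
\partial_v\bPi-\mathcal P\pounds_{\bU}\bPi=-z^{-n}\nabla^2(\bU-f\bW)\,,
\end{equation}
with $\mathcal P$ the transverse projector.

When the first-order perturbation is pure shear, these equations are the
complete shear part of the Einstein equation through second order. Indeed,
second-order fields enter linearly, so their sound and tensor parts drop out of
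the shear projection~\cite{KI}. For $k\ne0$, the shear part of the second-order
$\gamma_{ij}$ is removed by a transverse diffeomorphism, and its equation
follows from Eqs.~\eqref{eq:YM} by the Bianchi identity.

We require regularity at the horizon and a flat boundary metric, which means
$\bU\to0$ as $z\to0$. Then $\bPi$ is finite at the boundary, $\bU=O(z^{d})$ and
$\bW=O(z^{n})$. Gauging away $\bW$ leaves $\bU=-z^d\,\bPi|_{z=0}/d+\cdots$, and
quadratic terms fall off faster since $2n>d$. Thus $\bPi|_{z=0}$ is
$16\pi G_N$ times the transverse momentum density of the boundary. It provides
gauge-invariant mode amplitudes at both orders.

\subsection{Expansion into modes}

Take as first-order solution a sum of two quasinormal modes,
\begin{equation}
\bPi=\sum_{j=1,2}A_j(v)\,\phi_j(z)\,\bV_j\,,\qquad A_j\propto e^{s_jv}\,,\qquad
\bV_j={\bf e}_j\,e^{i\bk_j\cdot{\bf x}}\,,\qquad \phi_j(0)=1\,,
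\end{equation}
where $s_j=-i\omega_j$ and ${\bf e}_j\cdot\bk_j=0$. The linear part of
Eqs.~\eqref{eq:YM} gives the radial profiles
\begin{equation}\label{eq:UW}
W_j=-\frac{z^n\phi_j'}{k_j^2}\,,\qquad U_j=\frac{z^n(s_j\phi_j-f\phi_j')}{k_j^2}\,.
\end{equation}

We look for the second-order response proportional to $A_1A_2$. It has wave
vector $\bk_0\equiv\bk=\bk_1+\bk_2$ and exponent $s=s_1+s_2$. We project it
with $\bV_0={\bf e}_0e^{-i\bk\cdot{\bf x}}$, where ${\bf e}_0\cdot\bk=0$. All
dependence on polarizations then enters through
\begin{equation}
t_0=\langle\bV_0,[\bV_1,\bV_2]\rangle\,,\quad
t_1=\langle\bV_1,[\bV_2,\bV_0]\rangle\,,\quad
t_2=\langle\bV_2,[\bV_0,\bV_1]\rangle\,.
\end{equation}
Writing $\phi$, $U$ and $W$ for the projected second-order profiles, we find
\begin{align}
\phi'-S_z&=-k^2z^{-n}W\,, & S_z&=t_2W_1\phi_2-t_1W_2\phi_1\,,\nonumber\\
s\phi-S_v&=k^2z^{-n}(U-fW)\,, & S_v&=t_2U_1\phi_2-t_1U_2\phi_1\,,\\
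z^n\phi&=sW-U'-S_F\,, & S_F&=t_0(U_1W_2-U_2W_1)\,.\nonumber
\end{align}
Eliminating $U$ and $W$ leaves
\begin{equation}\label{eq:master}
H_s\phi\equiv(z^nf\phi')'-2sz^n\phi'-(nsz^{n-1}+k^2z^n)\phi=\mathcal S\,,
\end{equation}
with $\mathcal S=k^2S_F-sz^nS_z-[z^n(S_v-fS_z)]'$. The parents solve the
homogeneous version of this equation. Inserting Eq.~\eqref{eq:UW} and setting
$\Gamma_j=k_j^2t_j$, we obtain
\begin{equation}\label{eq:source}
k_1^2k_2^2\,\mathcal S=z^{2n}\left[(s\Gamma_2+s_2\Gamma_0)\phi_1'\phi_2
-(s\Gamma_1+s_1\Gamma_0)\phi_1\phi_2'\right]
+(s_2\Gamma_1-s_1\Gamma_2)\left(z^{2n}\phi_1\phi_2\right)'.
\end{equation}

\subsection{The coupling coefficient}

Let $A(v)=\langle\bV_0,\bPi\rangle|_{z=0}$ be the driven amplitude. Let $s_0$
and $\phi_0$ describe a chosen quasinormal mode of wave number $k$. We define
$\kappa$ by the oscillator equation
\begin{equation}\label{eq:osc}
\dot A=s_0A+\kappa A_1A_2\,.
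\end{equation}
Since $A$ is computed from the whole driven solution, it includes the forced
response of the other overtones and of the residual part.

Put $\rho=\int_0^zdz/f$ and $\mu=-2s/d$, so that
$e^{-2s\rho}\sim(1-z)^{-\mu}$ at the horizon. Assume for now that $\mu$ is not
a positive integer. Then $H_s\chi=0$ has a solution $\chi$ that is analytic at
$z=1$ and unique up to scale, and Eq.~\eqref{eq:master} also has solutions
analytic there. Define $B(s,k)=-\lim_{z\to0}z^n\chi'$. By Eq.~\eqref{eq:UW},
the zeros of $B$ are the quasinormal modes.

If $B\ne0$, adding a multiple of $\chi$ gives a unique $\phi$ that is finite at
$z=0$. Integrate the identity
\begin{equation}\label{eq:green}
e^{-2s\rho}(\chi H_s\phi-\phi H_s\chi)=\left[z^nfe^{-2s\rho}(\chi\phi'-\phi\chi')\right]',
\end{equation}
taking the finite part at the horizon, as is usual for quasinormal
modes~\cite{Leaver,GHSTZ}. The horizon term has zero finite part, and the
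boundary term equals $-B\phi(0)$. Since $\kappa=(s-s_0)\phi(0)$,
\begin{equation}\label{eq:kappa}
\kappa=-\frac{s-s_0}{B(s,k)}\;\fp e^{-2s\rho}\,\chi\,\mathcal S\,dz\,.
\end{equation}

At a resonance, $s=s_0$, the response is $(\kappa v\phi_0+\tilde\phi)A_1A_2$,
where $H_s\tilde\phi=\mathcal S+\kappa(2z^n\phi_0'+nz^{n-1}\phi_0)$. The same
identity gives
\begin{equation}\label{eq:kappares}
\kappa=-\frac{\fp e^{-2s\rho}\,\phi_0\,\mathcal S\,dz}{\fp e^{-2s\rho}\,(z^n\phi_0^2)'\,dz}\,,
\end{equation}
provided the denominator does not vanish. No expansion in wave number has been
made.

\section{Comparison with the boundary fluid}\label{sec3}

Before specializing to AdS$_4$, we test these formulas in two regimes where the
answer is fixed independently.

\subsection{Long wavelengths}

Near $s=k^2=0$, the functions $\chi$ and $B$ are analytic in $(s,k^2)$, and
$\chi=1$ at that point. Integrating $H_s\chi=0$ once gives $B=s+k^2/d+\cdots$.
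The hydrodynamic modes thus have
\begin{equation}\label{eq:hydro}
s_j=-\frac{k_j^2}{d}+O(k_j^4)\,,\qquad \phi_j'=-\frac{k_j^2(1-z)}{d\,f}+O(k_j^4)\,,
\end{equation}
and $s_j/k_j^2$ and $\phi_j'/k_j^2$ are analytic in $k_j^2$. So is
$(s-s_0)/B$ in $(s,k^2)$. The integral in Eq.~\eqref{eq:kappa} converges
uniformly for small wave numbers. It follows that the coefficient of each $t_j$
in $\kappa$ has a convergent expansion in $k_1^2$, $k_2^2$ and $k^2$. At
leading order $\mathcal S=-(t_1-t_2)(z^{2n})'/d$, so $\kappa$ reduces to
\begin{equation}\label{eq:NS}
\kappa_{\rm NS}=\frac{t_1-t_2}{d}
=-\frac1d\,\langle\bV_0,\bV_1\cdot\nabla\bV_2+\bV_2\cdot\nabla\bV_1\rangle\,.
\end{equation}
This is the advection term for the velocity ${\bf u}=\bPi/d$. Up to the
convention for amplitudes, it is the coefficient found in~\cite{YZGL}.

\subsection{Uniform flow}

Now let the first parent be hydrodynamic with $k_1\to0$, and let the second be
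any shear mode, with unit polarization ${\bf e}_2={\bf e}_0$. Then $t_1\to0$
and $t_0,t_2\to i{\bf e}_1\cdot\bk$. Equations~\eqref{eq:source}
and~\eqref{eq:hydro} give
\begin{equation}
\phi_0\mathcal S=\frac{i{\bf e}_1\cdot\bk}{d}
\left[(z^{2n}\phi_0^2)'-\frac{2sz^{2n}(1-z)}{f}\,\phi_0^2\right].
\end{equation}
Integrate by parts in Eq.~\eqref{eq:kappares} and use $z^{2n+1}=z^n(1-f)$. The
result is
\begin{equation}
\kappa=-\frac{i{\bf e}_1\cdot\bk}{d}
\left[1-\frac{\fp e^{-2s\rho}z^n\phi_0^2\,dz}{\fp e^{-2s\rho}z^n\phi_0^2\,dz/f}\right]
=-\frac{i{\bf e}_1\cdot\bk}{d}\left(1+2s_0\frac{ds_0}{dk^2}\right),
\end{equation}
where the last step is first-order perturbation theory in $k^2$. This is
exactly the frequency shift produced by a Lorentz boost with velocity
${\bf e}_1/d$. The check holds at finite wave number and for every overtone.

\section{Linear and nonlinear perturbations of the AdS$_4$ black brane}\label{sec4}

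We now set $d=3$ and abbreviate
\begin{equation}
a=k_1^2\,,\qquad b=k_2^2\,,\qquad c=k^2\,,\qquad \sigma=\bk_1\times\bk_2\,.
\end{equation}
We choose $\bV_j=(\partial_y,-\partial_x)e^{i\bk_j\cdot{\bf x}}/k_j^2$ for the
parents and $\bV_0=(\partial_y,-\partial_x)e^{-i\bk\cdot{\bf x}}$. The
amplitudes are then Fourier coefficients of the curl of the momentum density,
and
\begin{equation}
t_j=\frac{\sigma k_j^2}{ab}\,,\qquad \kappa_{\rm NS}=\frac{\sigma(a-b)}{3ab}\,.
\end{equation}

With $\phi=\psi/z$, Eq.~\eqref{eq:master} becomes
\begin{align}
\mathcal L\psi&\equiv(f\psi')'-2s\psi'+(3z-k^2)\psi=\Sigma\,,\label{eq:RW}\\
\frac{\Sigma}{\sigma}&=\frac{s+\tau_1c^2}{b^2}\,\psi_1\eta_2
-\frac{s+\tau_2c^2}{a^2}\,\psi_2\eta_1
+(\tau_2-\tau_1)\frac{(z^2\psi_1\psi_2)'}{z}\,,\label{eq:Sigma}
\end{align}
where $\tau_j=s_j/k_j^4$ and $\eta_j=\psi_j-z\psi_j'$. A normalized mode is
analytic at $z=1$ and has $\psi(0)=0$ and $\psi'(0)=1$.

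\subsection{Linear perturbation}

It is convenient to use two further radial coordinates, both of which vanish at
the horizon:
\begin{equation}
\xi=e^{-3\rho}=(1-z)E(z)\,,\qquad X=-\frac{\xi}{\lambda}\,,
\end{equation}
where
\begin{equation}
E(z)=\frac{\exp\left(-\sqrt3\arctan\frac{\sqrt3z}{2+z}\right)}{\sqrt{1+z+z^2}}\,,
\qquad \lambda=E(1)=\frac{e^{-\pi/(2\sqrt3)}}{\sqrt3}\approx0.23312\,.
\end{equation}
The boundary is at $\xi=1$. The operator
$\theta=\xi\partial_\xi=X\partial_X$ equals $-\frac13f\partial_z$. Hence
\begin{equation}\label{eq:zX}
\theta z=\tfrac13(z^3-1)\,,\qquad z=1+X+X^2+\tfrac76X^3+\tfrac{13}{9}X^4+\cdots,
\end{equation}
and the first relation determines all the coefficients recursively as rational
numbers.

Define $m=k^4/9$ and $y=k^2+3z$. Direct substitution gives
$\mathcal Ly=-6s-k^4$. So $y$ is a solution when $s=-k^4/6$, that is, when
$\mu=m$. This is the algebraically special solution, and it does not vanish at
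the boundary. Reduction of order supplies the solution that does:
\begin{equation}\label{eq:mode}
\psi=\frac{k^2}{3}\,y\int_\xi^1\frac{\xi'^{\,m-1}d\xi'}{y^2}\,,\qquad
C(m)\equiv\frac{k^2}{3}\int_0^1\frac{\xi^{m-1}d\xi}{y^2}\,.
\end{equation}
It has $\psi'(0)=1$, and $\psi/y=C(m)$ at the horizon.

When $m$ is a positive integer, $\psi$ is analytic at $\xi=0$, so it is an
exact quasinormal mode with $s=-3m/2$. These are the pole-skipping modes
of~\cite{Grozdanov,GV}. They were identified there as points on the
continuation of the hydrodynamic branch, but we shall not need this fact. Near
the horizon we write
\begin{equation}\label{eq:modeX}
\psi=C(m)\,y\,(1-\epsilon Z)\,,\qquad \epsilon=\frac{(-\lambda)^m}{C(m)}\,,\qquad
Z=\frac{k^2}{3}\int_0^X\frac{X^{m-1}dX}{y^2}\,.
\end{equation}

Appendix~\ref{appA} shows that these modes are elementary, and that
$C(m)=\alpha_m+\beta_m\lambda^m$ with $\alpha_m,\beta_m\in\mathbb Q(\sqrt m)$.
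The first three values are
\begin{equation}\label{eq:Cvalues}
C(1)=\frac19-\frac\lambda6\,,\quad
C(2)=\frac{2\sqrt2-1}{63}+\frac{4-\sqrt2}{42}\lambda^2\,,\quad
C(3)=\frac{31\sqrt3-6}{2457}-\frac{9-\sqrt3}{273}\lambda^3\,.
\end{equation}

\subsection{Mode projection}

The finite-part integrals of Sec.~\ref{sec2} have poles at positive integer
$\mu$, which is the case we need. We therefore introduce
\begin{equation}\label{eq:Idef}
\cI_\mu\Phi=\frac{\sin\pi\mu}{\pi}\;\fp\xi^{-\mu-1}\Phi\,d\xi\,,
\end{equation}
which is entire in $\mu$ when $\Phi$ is analytic on $[0,1]$. It satisfies
\begin{equation}\label{eq:Iprops}
\cI_\mu[(\theta-\mu)\Phi]=\frac{\sin\pi\mu}{\pi}\,\Phi|_{\xi=1}\,,\qquad
\cI_m\Phi=-\lambda^{-m}[X^m]\Phi\quad(m=1,2,\dots)\,.
\end{equation}
Here $[X^m]\Phi$ denotes the coefficient of $X^m$ in the Taylor series of
$\Phi$.

At a resonance the response is $(\kappa v\psi_0+\tilde\psi)A_1A_2$, with
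$\mathcal L\tilde\psi=\Sigma+2\kappa\psi_0'$. We have
\begin{equation}
\psi_0\,(\mathcal L\tilde\psi)\,\theta z
=-3(\theta-\mu)(\psi_0\theta\tilde\psi-\tilde\psi\theta\psi_0)\,,
\end{equation}
and both $\psi_0$ and $\tilde\psi$ vanish at the boundary. Applying $\cI_\mu$
gives
\begin{equation}\label{eq:proj}
\kappa=-\frac{\cI_\mu(\psi_0\Sigma\,\theta z)}{2\,\cI_\mu(\psi_0\,\theta\psi_0)}\,.
\end{equation}

For noninteger $\mu$ this is Eq.~\eqref{eq:kappares}. For a daughter of the
form~\eqref{eq:modeX}, it is the condition that variation of parameters
produces no logarithm at the horizon. A multiple of $y_0$ can then be added to
make $\tilde\psi$ vanish at the boundary. In both cases, therefore, the
condition is sufficient for a solution as well as necessary.

\subsection{Nonlinear analysis}\label{sec43}

Choose positive integers $m_1$ and $m_2$, let $m_0=m_1+m_2$, and take the three
modes~\eqref{eq:modeX} with
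\begin{equation}
a=3\sqrt{m_1}\,,\qquad b=3\sqrt{m_2}\,,\qquad c=3\sqrt{m_0}\,.
\end{equation}
Their frequencies satisfy $s_0=s_1+s_2$ exactly. Their wave vectors close into
a triangle when $\bk_1\cdot\bk_2=(c-a-b)/2=-ab/(a+b+c)$. This is smaller in
modulus than $k_1k_2$, so the triangle exists and $\sigma\ne0$. If $m_1=m_2$,
both $\Sigma$ and $\kappa_{\rm NS}$ vanish, so we assume $m_1\ne m_2$.

Since $\tau_1=\tau_2=-1/6$, the source~\eqref{eq:Sigma} simplifies to
\begin{equation}\label{eq:SigmaAS}
\Sigma=-\frac{\sigma c^2}{3}\left(\frac{\psi_1\eta_2}{b^2}-\frac{\psi_2\eta_1}{a^2}\right).
\end{equation}
By Eq.~\eqref{eq:Iprops}, we need only the coefficient of $X^{m_0}$ in the
numerator and denominator of Eq.~\eqref{eq:proj}. In both, the first factor
$\psi_0$ may be replaced by $C(m_0)y_0$, because the difference is
$O(X^{m_0})$ and the remaining factor is $O(X)$.

Define
\begin{equation}
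N=[X^{m_0}](y_0\,\theta z)\,,\qquad Q=y_0\,(a+b+3z)\,\theta z\,.
\end{equation}
Equation~\eqref{eq:zX} implies $\theta^2z=z^2\theta z$, and so
\begin{equation}\label{eq:Qid}
Q=(a+b+c)\,y_0\,\theta z+9(\theta-m_0)\,\theta z\,.
\end{equation}
In particular $[X^{m_0}]Q=(a+b+c)N$.

For the denominator, Eq.~\eqref{eq:modeX} gives
\begin{equation}\label{eq:den}
[X^{m_0}](y_0\,\theta\psi_0)=C(m_0)\left(3N-\tfrac13c\,\epsilon_0\right).
\end{equation}
For the numerator we use
\begin{equation}\label{eq:steps}
\eta_j\,\theta z=k_j^2C(m_j)\left[(1-\epsilon_jZ_j)\,\theta z
+\frac{\epsilon_jzX^{m_j}}{3y_j}\right],\qquad
\frac{y_1}{b}-\frac{y_2}{a}=\frac{a-b}{ab}\,(a+b+3z)\,.
\end{equation}
These relations yield
\begin{align}\label{eq:num}
y_0\Sigma\,\theta z=-\frac{\sigma c^2}{3}C(m_1)C(m_2)\bigg\{&
\frac{a-b}{ab}\,Q\,(1-\epsilon_1Z_1)(1-\epsilon_2Z_2)\nonumber\\
&+\frac{zy_0}{3}\left[\frac{\epsilon_2X^{m_2}y_1(1-\epsilon_1Z_1)}{b\,y_2}
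-(1\leftrightarrow2)\right]\bigg\}\,.
\end{align}
The terms proportional to $\epsilon_1\epsilon_2$ do not contribute at order
$X^{m_0}$. In the first line they are $O(X^{m_0+1})$. In the second line they
cancel, because $Z_j=3X^{m_j}[1+O(X)]/(k_j^2y_j^2)$.

Collecting the remaining terms, we arrive at our main formula,
\begin{equation}\label{eq:main}
\boxed{\;G=G_0\,\frac{1+\delta_{12}+\delta_{21}}{1-c\,\epsilon_0/(9N)}\,,\qquad
G_0=\frac{c^2(a+b+c)}{6}\,\frac{C(m_1)C(m_2)}{C(m_0)}\;}
\end{equation}
where
\begin{equation}\label{eq:delta}
\delta_{12}=\frac{\epsilon_2}{(a+b+c)N}\left\{\frac{a}{3(a-b)}\,[X^{m_1}]\frac{zy_0y_1}{y_2}
-[X^{m_0}](Z_2Q)\right\},
\end{equation}
and $\delta_{21}$ is obtained by exchanging the parents. Each Taylor
coefficient here is a finite sum of algebraic numbers, computed from
Eq.~\eqref{eq:zX}. Appendix~\ref{appB} shows that the denominator in
Eq.~\eqref{eq:main} never vanishes. This establishes (i).

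As an example, take $(m_1,m_2)=(2,1)$. Then $N=(39+21\sqrt3)/2$ and
$a+b+c=3(1+\sqrt2+\sqrt3)$. The braces in $\delta_{12}$ and $\delta_{21}$ equal
$r_1$ and $-r_2$ respectively, where
\begin{equation}
r_1=\tfrac14\left(18+13\sqrt2+4\sqrt3+3\sqrt6\right),\qquad
r_2=6-\sqrt2+4\sqrt3-\sqrt6\,.
\end{equation}
With the values~\eqref{eq:Cvalues},
\begin{equation}\label{eq:example}
G=\frac92\;\frac{(a+b+c)N\,C(1)C(2)-r_1\lambda\,C(2)-r_2\lambda^2C(1)}
{N\,C(3)+\lambda^3/\sqrt3}\approx5.98\,.
\end{equation}

\subsection{Sign and size of the coupling}

We next bound $G$ on the whole family. Let $\ell(m)=k^6C(m)/3$, which is the
average of $(k^2/y)^2$ with respect to the probability measure $d(\xi^m)$. We
have $0\le z\le\rho$, and the average of $\rho$ is $1/(3m)$. Jensen's
inequality then gives, for all real $m>0$,
\begin{equation}\label{eq:ell}
\left(1+\frac{1}{3m^{3/2}}\right)^{-2}\le\ell(m)\le1\,,\qquad
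G_0=G_\infty\,\frac{\ell(m_1)\ell(m_2)}{\ell(m_0)}\,.
\end{equation}
Thus $\ell(m)>0.80$ for $m\ge2$ and $\ell(m)>0.88$ for $m\ge3$, while
Eq.~\eqref{eq:Cvalues} gives $\ell(1)>0.65$.

Take $m_1>m_2$ and put $t=a/b$. Equation~\eqref{eq:Ginf} reads
\begin{equation}
G_\infty=\tfrac12\left(t+t^{-1}\right)^{5/2}
\left[t^{1/2}+t^{-1/2}+\left(t+t^{-1}\right)^{1/2}\right],
\end{equation}
which increases for $t\ge1$. It equals $4+4\sqrt2>9.6$ at $t=1$ and exceeds
$14.5$ at $t=\sqrt3$.

In Appendix~\ref{appB} we prove that $|c\,\epsilon_0/(9N)|<0.03$ and that
\begin{equation}\label{eq:deltabounds}
|\delta_{12}+\delta_{21}|<
\begin{cases}0.40\,,& m_1>m_2\ge2\,,\\ 0.86\,,& m_1\ge3\,,\ m_2=1\,.\end{cases}
\end{equation}
In the first case $G>9.6\times0.88\times0.80\times0.60/1.03>3.9$. In the second
case $G>14.5\times0.88\times0.65\times0.14/1.03>1.1$. The only other case is
Eq.~\eqref{eq:example}. Hence $G>1$ on the whole family, which is (ii).

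\subsection{Short wavelengths}

For noninteger $m$ the modes are not given by Eq.~\eqref{eq:mode}, but at large
$k$ they differ from it very little. Let $q=e^{-\pi/\sqrt3}$.
Appendix~\ref{appC} proves that for all sufficiently large real $k$ there is a
purely damped shear mode, depending continuously on $k$, with
\begin{equation}\label{eq:sUV}
s=-\frac{k^4}{6}+O\!\left(k^pq^{\,k^4/9}\right)
\end{equation}
for some constant $p$. By continuity, any two such modes with comparable wave
numbers resonate with a third at a suitable relative angle.

For every such triad, with $k_1/k_2$ in a fixed compact subset of $(0,\infty)$,
the same appendix shows that
\begin{equation}\label{eq:UV}
\kappa=\kappa_{\rm NS}\,G_0+O\!\left(k^pq^{\,\min(m_1,m_2)}\right).
\end{equation}
Here $G_0$ is the expression in Eq.~\eqref{eq:main}, evaluated at the real
values $m_j=k_j^4/9$. By Eq.~\eqref{eq:ell}, $G=G_\infty[1+O(k^{-6})]$ at fixed
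$k_1/k_2\ne1$. This is (iii).

Note that $G_\infty$ is homogeneous of degree zero. The short-wavelength
coupling therefore scales with wave number just as the Navier-Stokes coupling
does. It has a different dependence on the shape of the triad, and it is larger
by a factor of at least $4+4\sqrt2$.

\section{Conclusions}\label{sec5}

We have carried the shear coupling of the oscillator model beyond its
hydrodynamic limit. For the AdS$_4$ brane, the resonant coefficient is now known
analytically at long wavelengths, at short wavelengths, and exactly on an
infinite family of triads that reaches from the thermal scale to arbitrarily
short scales. These are gauge-invariant quantities of the full Einstein
equation at second order. They can also serve as benchmarks for numerical
calculations such as those of~\cite{PYL}.

Several questions remain open. We have not proved that $G$ is positive for
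resonant triads of intermediate wavelength outside the exact family. The closed
forms rely on the algebraically special solution of four dimensions, and in
higher dimensions we have only the integrals~\eqref{eq:kappa}
and~\eqref{eq:kappares}. Finally, four-mode couplings involve the exchange of
sound modes, which we have not computed.

\appendix

\section{Elementary form of the modes}\label{appA}

Let $m$ be a positive integer and $D=1+z+z^2$, so that $E'/E=-(z+2)/D$. We look
for a polynomial $P$ such that
\begin{equation}\label{eq:antider}
\left(\frac{E^mP}{y}\right)'=-\frac{k^2\xi^m}{fy^2}\,.
\end{equation}
This is equivalent to
\begin{equation}\label{eq:T}
T[P]\equiv D\,(yP'-3P)-m(z+2)\,yP=-k^2(1-z)^{m-1}\,.
\end{equation}

The map $T$ sends polynomials of degree at most $m+1$ to polynomials of degree
at most $m+2$, because the top coefficient cancels. It is injective, since
$yE^{-m}$ is not a polynomial. Its image therefore has codimension one.

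Now $T[P]E^m/(Dy^2)$ is a derivative, so it has no residue at the zero
$z=-\sqrt m$ of $y$. This is a nontrivial linear condition, and hence it
characterizes the image. The right side of Eq.~\eqref{eq:T} satisfies the
condition, because the logarithmic derivative of $\xi^m/f$ is $3(z^2-m)/f$,
which vanishes at that point.

Thus $P$ exists and is unique, and its coefficients lie in
$\mathbb Q(\sqrt m)$. Integrating Eq.~\eqref{eq:antider} gives
\begin{equation}
\psi=\frac{P(0)}{k^2}\,y-E^mP\,,\qquad
C(m)=\frac{P(0)}{k^2}-\frac{P(1)}{k^2+3}\,\lambda^m\,.
\end{equation}
For $m=1,2,3$ the polynomials are
\begin{align}
P_1&=\tfrac13(1+2z^2)\,,\nonumber\\
P_2&=-\tfrac{8+5\sqrt2}{42}\left[z^3+(\sqrt2-2)z^2+(4-2\sqrt2)z+4\sqrt2-6\right],\\
P_3&=\tfrac{31-2\sqrt3}{273}+\tfrac{48+25\sqrt3}{819}
\left[2z^4+(2\sqrt3-6)z^3+(15-6\sqrt3)z^2+(15\sqrt3-29)z\right].\nonumber
\end{align}
They give the values in Eq.~\eqref{eq:Cvalues}.

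\section{Bounds on the horizon coefficients}\label{appB}

Write $\Phi\ll\Psi$ if each Taylor coefficient of $\Phi$ in $X$ is bounded in
modulus by the corresponding coefficient of $\Psi$. By Eq.~\eqref{eq:zX}, the
function $w=1-1/z=X+\cdots$ obeys
\begin{equation}
\theta w=w+\tfrac13(w^3+w^4+w^5+\cdots)\,.
\end{equation}
Its coefficients are therefore nonnegative, and $X\ll w$. It follows that every
coefficient of $z=1/(1-w)$ is at least one, and that $\theta z=z^2\theta w$ has
nonnegative coefficients.

Suppose that $\Psi/z$ has nonnegative coefficients. Since $\Psi-w\Psi=\Psi/z$,
we have $X\Psi\ll w\Psi\ll\Psi$. Multiplying $\Psi$ by a power series in $w$
therefore costs at most the sum of the moduli of that series' coefficients.
This applies to $\Psi=Q$, $y_0\theta z$ and $zy_0$. For the series
\begin{equation}
\frac1y=\frac{1}{k^2+3}\left(1-\frac{3w}{k^2+3-k^2w}\right),
\end{equation}
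the sum is $2/(k^2+3)$.

The coefficients of $Z_2$ are those of $bX^{m_2}/(3y_2^2)$ divided by integers
no smaller than $m_2=b^2/9$. Hence
\begin{equation}\label{eq:b1}
\left|[X^{m_0}](Z_2Q)\right|\le\frac{12}{b(b+3)^2}\,(a+b+c)N\,.
\end{equation}

Next, $zy_0=cz+3z^2$ and $y_0\theta z=\theta(cz+\frac32z^2)$, and the
coefficients of $y_0\theta z$ are nondecreasing. So
$[X^{m_1}](zy_0)\le2N/m_1$. Using $y_1/y_2=1+(a-b)/y_2$, we obtain
\begin{equation}\label{eq:b2}
\left|[X^{m_1}]\frac{zy_0y_1}{y_2}\right|\le
\left(1+\frac{2|a-b|}{b+3}\right)\frac{18N}{a^2}\,.
\end{equation}

We also have $|a-b|\ge9/(a+b)$, $(a+b)/(a+b+c)\le2-\sqrt2$, $b\ge3$ and
$a+b+c>12.4$. Inserting these bounds in Eq.~\eqref{eq:delta} gives
\begin{equation}\label{eq:b3}
|\delta_{12}|\le|\epsilon_2|\left[\frac{12}{b(b+3)^2}
+\frac6a\left(\frac{2-\sqrt2}{9}+\frac{1}{3\times12.4}\right)\right]
\le|\epsilon_2|\left[\frac{12}{b(b+3)^2}+\frac{0.56}{a}\right].
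\end{equation}
The same bound holds for $\delta_{21}$ with the parents exchanged.

For $m=1$, Eq.~\eqref{eq:Cvalues} gives $|\epsilon|<3.23$. In general,
Eq.~\eqref{eq:ell} gives $|\epsilon|\le\lambda^m\sqrt m\,(3\sqrt m+1/m)^2$,
which decreases with $m$. Thus $|\epsilon|<1.73$ for $m\ge2$ and
$|\epsilon|<0.672$ for $m\ge3$. Adding the four terms of the two bounds, we
find
\begin{equation}
|\delta_{12}|+|\delta_{21}|<
\begin{cases}0.094+0.187+0.024+0.089<0.40\,,& m_1>m_2\ge2\,,\\
0.359+0.349+0.024+0.126<0.86\,,& m_1\ge3\,,\ m_2=1\,.\end{cases}
\end{equation}
This proves Eq.~\eqref{eq:deltabounds}.

Finally, $N\ge m_0(c+3)>3c$, so $|c\,\epsilon_0/(9N)|<0.672/27<0.03$.

\section{The short-wavelength limit}\label{appC}

Let $M$ be large, and suppose that every value of $m$ considered lies between
fixed positive multiples of $M$. We write $\cO(h)$ for a quantity bounded by a
constant times $M^ph$, for some fixed $p$.

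\subsection{The function $z(\xi)$}

As $z$ increases from $1$ to $\infty$, the coordinate $\xi=(1-z)E$ decreases
from $0$ to $-q$. The Taylor coefficients of $z$ in $X$ are nonnegative, so by
Pringsheim's theorem the series converges exactly for $|\xi|<q$.

The series for $w$ has nonnegative coefficients in $X$ and sums to $1$ at
$\xi=-q$. Hence $|w|\le1$ on the closed disk, and $w=1$ only at $\xi=-q$. It
follows that ${\rm Re}\,z\ge\frac12$ in the disk. It also follows, from the
differential equation~\eqref{eq:zX}, that $z$ continues analytically across the
rest of the circle. Near $\xi=-q$ that equation gives
$\log(-\xi/q)=-\frac32z^{-2}+O(z^{-5})$. Therefore
\begin{equation}\label{eq:sing}
z\sim\sqrt{3/2}\;(1+\xi/q)^{-1/2}
\end{equation}
in a slit neighborhood of that point.

The functional $-\cI_\mu\Phi$ is the integral of
$(-\xi)^{-\mu}\Phi\,d\xi/(2\pi i\xi)$ along a loop that starts and ends at
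$\xi=1$ and encircles the origin counterclockwise. For $\Phi=z$ or $z^2$ we can
push the loop beyond $|\xi|=q$, except around the slit. The standard Hankel
estimate~\cite{FO} then gives, for real $\mu\to\infty$,
\begin{equation}
-\cI_\mu z\sim\sqrt{\frac{3}{2\pi\mu}}\;q^{-\mu}\,,\qquad
-\cI_\mu z^2\sim\tfrac32\,q^{-\mu}\,.
\end{equation}
Since $z=0$ at $\xi=1$, Eq.~\eqref{eq:Iprops} shows that
\begin{equation}\label{eq:calN}
\mathcal N\equiv-\cI_m(y\,\theta z)=-m\,\cI_m\!\left(k^2z+\tfrac32z^2\right)
\end{equation}
is positive, with $\mathcal N=\cO(q^{-m})$ and $1/\mathcal N=\cO(q^m)$.

\subsection{The modes}

Let $\xi_0=q(1-1/M)$, and let $\Omega$ be the union of the disk
$|\xi|\le\xi_0$ and the segment $[0,1]$. On $\Omega$ we have $|y|\ge k^2$ and
$z=\cO(1)$. We use functions that are continuous on $\Omega$ and analytic in
the open disk, with norm
\begin{equation}
\|\Phi\|=\sup_\Omega\frac{|\Phi|}{\varpi}\,,\qquad
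\varpi=\left(\frac{\max(|\xi|,\xi_0)}{\xi_0}\right)^m.
\end{equation}

Define $\cG_\mu=\pi^{-1}\sin(\pi\mu)\,(\theta-\mu)^{-1}$, where the inverse
selects the solution analytic at the origin. Explicitly,
\begin{equation}\label{eq:Gdef}
\cG_\mu\Phi(\xi)=
\begin{cases}
-\dfrac{1}{2\pi}\displaystyle\int_{-\pi}^{\pi}e^{-i\mu\varphi}\,\Phi(-\xi e^{i\varphi})\,d\varphi\,,
&|\xi|\le\xi_0\,,\\[3mm]
\left(\dfrac{\xi}{\xi_0}\right)^{\mu}\cG_\mu\Phi(\xi_0)
+\dfrac{\sin\pi\mu}{\pi}\displaystyle\int_{\xi_0}^{\xi}
\left(\frac{\xi}{\xi'}\right)^{\mu}\Phi(\xi')\,\frac{d\xi'}{\xi'}\,,
&\xi_0\le\xi\le1\,.
\end{cases}
\end{equation}
The first line is checked on monomials. This operator is entire in $\mu$, it is
uniformly bounded for $|\mu-m|\le1$, and $\cG_\mu\Phi(1)=\cI_\mu\Phi$.

Put $\psi=yY$ and $J=y^2\theta Y$. The equation $\mathcal L\psi=0$ becomes
\begin{equation}
(\theta-\mu)J=(\mu-m)\,y\,(\theta y)\,Y\,.
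\end{equation}
Parametrize the frequency by $\mu-m=\nu\sin(\pi\mu)/\pi$. For
$\nu=\cO(q^m)$, this determines $\mu$ analytically in $\nu$. A solution
analytic at the horizon is then obtained from
\begin{equation}\label{eq:inteq}
J=\nu\,\cG_\mu[y(\theta y)Y]\,,\qquad
Y=1+\int_0^\xi\frac{J}{y^2}\,\frac{d\xi'}{\xi'}\equiv1+\nu KY\,.
\end{equation}
The function $J$ vanishes at the origin, so the Schwarz lemma controls the
factor $1/\xi'$, and $\|K\|=\cO(1)$. The Neumann series therefore converges,
and $Y=1+\nu K1+\cO(q^{2m}\varpi)$.

On $[\xi_0,1]$, Eq.~\eqref{eq:Gdef} gives
$\cG_\mu(y\theta y)=\xi^\mu\,\cI_\mu(y\theta y)+\cO(1)$. This equals
$-3\mathcal N\xi^m+\cO(1)$, because $\mu-m=\cO(q^m)$. On the disk the same
function is $\cO(1)$. Since $\varpi(1)=\cO(q^{-m})$, we find at the boundary
\begin{equation}
Y|_{\xi=1}=1-\frac{9\,\mathcal N\,C(m)}{k^2}\,\nu+\cO(q^m)\,,\qquad
J|_{\xi=1}=-3\mathcal N\nu+\cO(q^m)\,.
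\end{equation}

By Rouch\'e's theorem, $Y|_{\xi=1}$ has exactly one zero in the disk
$|9\mathcal NC\nu/k^2-1|\le\frac12$. By uniqueness this zero is real and
depends continuously on $k$. This proves Eq.~\eqref{eq:sUV}.

At the zero, $\psi'(0)=-3J|_{\xi=1}/k^2=1/C(m)+\cO(q^m)$. The normalized mode
is therefore
\begin{equation}\label{eq:modeUV}
\psi=C(m)\,(y+r)\,,\qquad
r,\ \theta r=\cO\!\left(\max(|\xi|,\xi_0)^m\right)\quad\text{on }\Omega\,.
\end{equation}

\subsection{The coupling}

Consider a resonant triad of these modes, and let $m_*=\min(m_1,m_2)$. By
Eq.~\eqref{eq:Gdef}, $|\cI_\mu\Phi|$ is bounded by a constant times the
supremum of $|\xi|^{-\mu}|\Phi|$ over the circle $|\xi|=\xi_0$ and the segment
$[\xi_0,1]$.

Both integrands in Eq.~\eqref{eq:proj} are polynomials in $z$, $\psi_j$ and
$\theta\psi_j$, with coefficients that are $\cO(1)$. Replace each $\psi_j$ by
$C(m_j)y_j$ and each $s_j$ by $-k_j^4/6$. By Eqs.~\eqref{eq:sUV}
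and~\eqref{eq:modeUV}, this changes the integrands by $\cO(|\xi|^{m_*})$ on the
circle and the segment. It therefore changes the integrals by
$\cO(q^{m_*-m_0})$.

After the replacement, Eqs.~\eqref{eq:SigmaAS} and~\eqref{eq:steps} show that
the numerator of Eq.~\eqref{eq:proj} is
\begin{equation}
-\frac{\sigma c^2(a-b)}{3ab}\,C(m_0)C(m_1)C(m_2)\,\cI_\mu Q\,.
\end{equation}
By Eqs.~\eqref{eq:Iprops} and~\eqref{eq:Qid},
$\cI_\mu Q=-(a+b+c)\mathcal N+\cO(1)$, where $\mathcal N$ refers to the
daughter. The denominator of Eq.~\eqref{eq:proj} is
$-6C(m_0)^2\mathcal N+\cO(q^{m_*-m_0})$. Since $1/\mathcal N=\cO(q^{m_0})$, the
denominator is nonzero for large $M$, and
\begin{equation}
\kappa=\frac{\sigma c^2(a-b)(a+b+c)}{18\,ab}\,\frac{C(m_1)C(m_2)}{C(m_0)}+\cO(q^{m_*})\,.
\end{equation}
This is Eq.~\eqref{eq:UV}.

\end{document}
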